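\documentclass[reqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,tikz}
\usepackage[mathscr]{euscript}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\II}{\mathbb I}
\newcommand{\cs}{\mathscr S}
\newcommand{\ct}{\mathscr T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}
\definecolor{dgreen}{RGB}{0,150,0}

\begin{document}
\title{\Large\bfseries The globalisation of the Jones and Alexander polynomials
from a cancellation of four intersection points}
\author{Claude}
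\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anghel attached to a braid two graded intersections of Lagrangians in configuration
spaces. She proved that the first becomes a link invariant precisely when one imposes
$(d+1)(dx-1)=0$, and that the second then interpolates between the Jones and Alexander
polynomials. We give a short proof which works directly with the intersection points.
When a crossing is added to the braid, the unwanted points come in {\em groups of four},
and the weight of each group is a multiple of $(d+1)(dx-1)$. Everything else follows from
two identities for one $4\times4$ matrix. No homological representations or quantum
groups are used.
\end{abstract}

\tableofcontents

\section{Introduction}

The Jones and Alexander polynomials obey skein relations of the same shape, and it is
natural to look for one geometric picture that contains both. Building on the
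homological representations of Lawrence \cite{Law}, Bigelow \cite{Big} described the
Jones polynomial of a plat closure as a weighted count of intersection points in a
configuration space. For braid closures, Anghel \cite{A2,A1} constructed counts in two
variables which see the Alexander polynomial as well, and in \cite{A1} she determined the
largest ring over which the closed version is a link invariant. The open version is the
starting point of the quantum braid Floer homology of Anghel and Juh\'asz \cite{AJ}.

The argument of \cite{A1}, which is the only one we know, passes through Lawrence
representations. It takes a homological state sum from \cite{A2} and bases of twisted
Borel--Moore homology from \cite{AP}. The action of the generators is found by pairing
with dual classes, and the stabilisations and skein relations are checked on further
pictures. For the open version, the conjugation invariance of two specialisations is also
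taken from \cite{A2}, where they are identified with quantum invariants.

\subsection{Main result}
We prove Theorems 1.2--1.6 of \cite{A1} without any of these inputs. There are three
steps.
\begin{itemize}
\item Cutting the disc in half writes both intersections as weighted traces of a matrix
$M(\beta)$, whose entries count intersection points of arcs in a rectangle.
\item A cancellation of four points (Lemma \ref{four}) shows that $M$ is multiplicative
modulo $(d+1)(dx-1)$. This is the heart of the proof.
\item The Markov moves and the skein relations are read off from the resulting
$4\times4$ matrix.
\end{itemize}

\subsection{Description of the models}
The closed model uses the product $\cs$ of $n$ red arcs and the product $\ct$ of $n$
green circles in a punctured disc (Figure \ref{model}). Leaving out the first arc and the
first circle gives the Lagrangians $\cs',\ct'$ of the open model. A braid $\beta\in B_n$
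of writhe $w$ acts on the left half of the disc. With the graded intersection
$\langle\ ,\ \rangle$ recalled in Section \ref{S:def}, one sets
\begin{equation}\label{Omega}
\Omega(\beta)=(d^2x)^{\frac{w+n}{2}}\,d^{-n}\,\langle\beta\cs,\ct\rangle,\qquad
\Omega'(\beta)=(d^2x)^{\frac{w+n-1}{2}}\,d^{-(n-1)}\,\langle\beta\cs',\ct'\rangle .
\end{equation}
Both lie in $\Lambda=\Z[x^{\pm\frac12},d^{\pm1}]$.

\subsection{Invariants in the quotient ring}
Put $\kappa=(d+1)(dx-1)$ and $\LL=\Lambda/(\kappa)$. A bar denotes the image in $\LL$.

\begin{thm}[The largest quotient, {\cite[Theorem 1.2]{A1}}]\label{T1}
Let $\mathfrak a$ be an ideal of $\Lambda$. The class of $\Omega(\beta)$ in
$\Lambda/\mathfrak a$ depends only on the oriented link $\hat\beta$ if and only if
$\kappa\in\mathfrak a$. Thus $\bar\Omega$ is a link invariant, and every quotient of
$\Lambda$ in which $\Omega$ is a link invariant is a quotient of $\LL$.
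\end{thm}

\subsection{The explicit form of the invariants}
We write $\tilde J$ and $J$ for the normalised and un-normalised Jones polynomials, and
$\Delta$ for the Alexander polynomial.

\begin{thm}[Specialisations, {\cite[Theorems 1.3, 1.4]{A1}}]\label{T2}
For $L=\hat\beta$ we have
\[
\bar\Omega'(\beta)|_{d=x^{-1}}=\tilde J(L),\quad
\bar\Omega'(\beta)|_{d=-1}=\Delta(L),\quad
\bar\Omega(\beta)|_{d=x^{-1}}=J(L),\quad
\bar\Omega(\beta)|_{d=-1}=0 .
\]
\end{thm}

\begin{thm}[Interpolation, {\cite[Theorems 1.5, 1.6]{A1}}]\label{T3}
For $L=\hat\beta$ we have
\[
\bar\Omega(\beta)=x^{\frac12}(d+1)\,\tilde J(L),\qquad
\bar\Omega'(\beta)=\Delta(L)+(d+1)\,\frac{\tilde J(L)-\Delta(L)}{x^{-1}+1}.
\]
In particular $\bar\Omega'$ is a link invariant.
\end{thm}

The computation in Section \ref{S:unknot} shows that $\LL$ is the largest possible
quotient for $\Omega'$ too.

\subsection{Earlier work}
The test on the unknot and the plan of proving conjugation invariance by a trace formula
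are Anghel's \cite{A1}. The factor $(1+d)(1-x^{-1}d^{-1})$ occurs there as a coefficient
of a Lawrence representation. Bigelow had found such a factor in Borel--Moore homology,
by pushing two arcs towards a puncture \cite[Theorem 5.1]{BigH}, and Lemma \ref{four} is
an elementary, point by point form of that mechanism. The pairing of
Section \ref{S:state} is a variant of his pairing of forks with noodles \cite{BigL}.
Up to normalisation, the two specialisations of our matrix are the familiar ones for the
Jones polynomial \cite{Tur} and the Alexander polynomial \cite{KS}, and the trace argument
is Turaev's \cite{Tur}. Lemma \ref{unique} is the usual uniqueness argument for the
Ocneanu trace \cite{Jon}. The passage from the specialisations to the interpolation is
due to Anghel and Kashaev \cite{A1}. Our contribution is to obtain the matrix straight
from the intersection points, and to deduce all three theorems from it.

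\subsection*{Structure of the paper}
Sections \ref{S:not} and \ref{S:def} fix conventions and define the models.
Section \ref{S:unknot} shows that the relation is necessary. The state sums are derived
in Section \ref{S:state}, and Section \ref{S:markov} proves the cancellation and
Theorem \ref{T1}. Sections \ref{S:skein} and \ref{S:interp} prove Theorems \ref{T2} and
\ref{T3}. We end with the trefoil.

\section{Notations}\label{S:not}

Let $\nu=x^{\frac12}-x^{-\frac12}$. The leading and constant coefficients of
$\kappa=xd^2+(x-1)d-1$ are units, so $\LL$ is a free $\Z[x^{\pm\frac12}]$-module with
basis $1,\ d+1$. The substitutions $d=x^{-1}$ and $d=-1$ define morphisms
$\psi_J,\psi_\Delta\colon\LL\to\Z[x^{\pm\frac12}]$.

Braids are mapping classes and are composed as maps. The generator $\sigma_i$ is the
anticlockwise half twist, and $\II_n$ is the trivial braid. We use two classical facts.
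\begin{itemize}
\item (Alexander, Markov; see \cite[Chapter 2]{KT}.) Every oriented link is a closed
braid. Two braids have isotopic closures if and only if they are related by conjugations
and by the moves $B_n\ni\beta\leftrightarrow\beta\sigma_n^{\pm1}\in B_{n+1}$.
\item (See \cite{Jon}; not needed for Theorem \ref{T1}.) There are invariants
$\tilde J,\Delta$ of oriented links, with values in $\Z[x^{\pm\frac12}]$ and equal to $1$
on the unknot, such that
\begin{equation}\label{classical}
x\tilde J(L_+)-x^{-1}\tilde J(L_-)=\nu\tilde J(L_0),\qquad
\Delta(L_-)-\Delta(L_+)=\nu\Delta(L_0).
\end{equation}
\end{itemize}
These are the conventions of \cite{A1}, and $J=(x^{\frac12}+x^{-\frac12})\tilde J$.

\section{Definition of the intersection forms}\label{S:def}

In \cite{A1} the curves and paths are given by pictures. We describe them in words,
placing the curves and punctures as in \cite{AJ}.

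\subsection{Curves and paths}
Take a disc of radius $n+1$ about the origin. For $1\le k\le n$ let $r_k=n+1-k$, and put
black punctures at $p_k=(-r_k,0)$ and $p_{2n+1-k}=(r_k,0)$. The red arc $S_k$ is the lower
semicircle from $p_k$ to $p_{2n+1-k}$, with base point $b_k=(0,-r_k)$. The green circle
$T_k$ is the anticlockwise boundary of a thin neighbourhood of the upper semicircle. The
two curves meet in a left point, of sign $+1$, and a right point, of sign $-1$. A blue
puncture $q_k$ lies near the right point, just outside $S_k$ and $T_k$.

The path $\eta_k$ follows $S_k$ from $b_k$ to the left point. The path $\eta'_k$ runs
from $b_k$ alongside the right half of $S_k$, and reaches $T_k$ after passing outside
$q_k$. Continuing to the right point and returning along $S_k$ gives a thin loop, which
encircles $q_k$ once anticlockwise and encircles no other puncture.

Let $Q$ be the left half of the annulus of radii $\frac12$ and $n+\frac12$. We represent
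$\beta\in B_n$ by a diffeomorphism supported in the interior of $Q$, such that the arcs
$\beta S_k$ are transverse to the green circles.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[black!8] (0,2.5) arc (90:270:2.5) -- (0,-0.5) arc (270:90:0.5) -- cycle;
\foreach \r in {1,2}{
 \draw[red,thick] (-\r,0) arc (180:360:\r);
 \draw[dgreen,thick] ({\r+0.2},0) arc (0:180:{\r+0.2}) arc (180:360:0.2)
   arc (180:0:{\r-0.2}) arc (180:360:0.2);
 \draw[dashed] (0,-\r) -- (-78:{\r+0.32}) arc (-78:-12:{\r+0.32}) -- ({\r+0.17},-0.1);
 \fill (\r,0) circle (1.4pt); \fill (-\r,0) circle (1.4pt);
 \fill[red] (0,-\r) circle (1.4pt);
 \fill[blue] (-27:{\r+0.16}) circle (1.4pt);}
\node at (-1.65,-1.6) {\small $S_1$}; \node at (1.85,1.75) {\small $T_1$};
\node at (2.1,-1.6) {\small $\eta'_1$}; \node at (-0.15,-2.25) {\small $b_1$};
\begin{scope}[xshift=4.5cm]
\fill[black!8] (0,-2) rectangle (4,2);
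\draw[very thick] (0,-2) -- (4,-2) node[right] {$E$};
\foreach \k/\a in {1/1.1,2/2.9}{
 \draw[red,thick] (\a,0) -- (\a,-2);
 \draw[dgreen,thick] ({\a-0.25},2) -- ({\a-0.25},0) arc (180:360:0.25) -- ({\a+0.25},2);
 \fill (\a,0) circle (1.4pt);
 \node at ({\a+0.3},-1.2) {\small $F_\k$};
 \node at ({\a+0.58},1.2) {\small $N_\k$};}
\end{scope}
\end{tikzpicture}
\caption{The closed model for $n=2$, and the shaded region $Q$ drawn as a rectangle.}
\label{model}
\end{figure}

\subsection{Graded intersections}
Loops in the unordered configuration space of the punctured disc are weighted by a
character $\varphi$ of the fundamental group. A particle going anticlockwise around a
left black, right black or blue puncture has weight $x$, $x^{-1}$ or $-d$ respectively.
An anticlockwise exchange of two particles has weight $d$.

\begin{defn}[Grading]
A point $z\in\beta\cs\cap\ct$ is a configuration with one component on each $\beta S_k$
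and one on each $T_k$. Its sign $\epsilon(z)$ is the product of the local intersection
signs of its components. Its loop $l_z$ starts at $\{b_1,\dots,b_n\}$. The $k$-th
particle follows $\eta_k$ or $\eta'_k$, according to the side of the component on $T_k$,
and then follows that half of $T_k$ to the component. All particles then return to the
base points along the red arcs. We call $\epsilon(z)\varphi(l_z)$ the \emph{weight} of
$z$, and $\langle\beta\cs,\ct\rangle$ is the sum of the weights. The open pairing
$\langle\beta\cs',\ct'\rangle$ is defined in the same way, using only $2\le k\le n$.
\end{defn}

\begin{lem}[Right components]\label{right}
Let $K$ be the set of $k$ for which the component of $z$ on $T_k$ lies in $Q$. Then these
components lie on the arcs $\beta S_k$ with $k\in K$. The weight of $z$ is the weight of
this configuration in $Q$, times a factor $d$ for each remaining component.
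\end{lem}

\begin{proof}
Outside $Q$, the only point of $T_k$ on a red arc is the right point of $S_k\cap T_k$.
So each $k\notin K$ uses up the $k$-th red arc, which gives the first claim. The
particles with $k\in K$ stay in $Q$. The others run around their thin loops, which after
a slight push lie in disjoint discs outside $Q$. Each of them contributes $(-1)(-d)=d$.
\end{proof}

\begin{rmk}
Other connecting paths $\eta_k,\eta'_k$ would multiply the weight of $z$ by a factor
depending only on $K$. So all that matters about them is that, for the trivial braid, a
point with $r$ right components has weight $d^r$. This is the normalisation of
\cite{A1}; compare the tables in its Sections 4 and 7.
\end{rmk}

\section{The unknot and its stabilisation}\label{S:unknot}

For $\II_1$ there are two intersection points, of weights $1$ and $d$. Hence
$\Omega(\II_1)=x^{\frac12}(1+d)$, while $\Omega'(\II_1)=1$.

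Now take $\sigma_1\in B_2$, and follow the red arcs into $Q$ from their base points. The
arc $\sigma_1S_1$ goes straight to $p_2$, and crosses $T_2$ once. The arc $\sigma_1S_2$
passes over $p_2$, crossing $T_2$ twice with opposite signs, and then crosses $T_1$ on
its way to $p_1$. There are four intersection points:
\[
\begin{array}{c|c|c|c|c}
K&\emptyset&\{2\}&\{2\}&\{1,2\}\\ \hline
\text{weight}&d^2&d&-dx^{-1}&d^{-1}x^{-1}
\end{array}
\]
In the last two loops a particle returns clockwise over $p_2$, and in the last one it
also makes a clockwise exchange with the other particle. In the same way
$\langle\sigma_1\cs',\ct'\rangle=d+1-x^{-1}$. By \eqref{Omega},
\begin{equation}\label{necessary}
\Omega(\sigma_1)-\Omega(\II_1)=x^{\frac12}d\,\kappa,\qquad
\Omega'(\sigma_1)-\Omega'(\II_1)=\kappa .
\end{equation}
Both braids close to the unknot. So $\kappa$ vanishes in every quotient where $\Omega$ or
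$\Omega'$ is a link invariant.

\section{The two models as state sums}\label{S:state}

Polar coordinates identify $Q$, preserving orientation, with a rectangle whose bottom
side $E$ contains $b_1,\dots,b_n$ from left to right. The arc $S_k$ becomes the vertical
segment $F_k$ from $p_k$ down to $E$. The circle $T_k$ becomes a U-shaped arc $N_k$,
which hangs from the top side and passes under $p_k$. The space of configurations of $m$
points in $E$ is contractible. Hence $\varphi$ is defined, and multiplicative, on paths
of configurations in $Q$ that begin and end in $E$.

\begin{defn}[Pairing in the rectangle]
A \emph{red system} $A$ consists of $m$ disjoint arcs in the punctured rectangle, running
from distinct punctures to $E$. A \emph{green system} $N$ consists of $m$ disjoint
oriented arcs with their ends on the top side, together with a path from a configuration
in $E$ to a configuration with one point on each arc. Apart from their ends, all arcs lie
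in the interior. For transverse systems put
\[
\langle A,N\rangle=\sum_z\epsilon(z)\varphi(l_z)\in\Lambda .
\]
Here $z$ has one component on each red arc and one on each green arc. The path $l_z$
follows the given path, then the green arcs to $z$, then the red arcs to $E$.
\end{defn}

\begin{lem}\label{isotopy}
The pairing is unchanged by isotopies of $A$, in which the ends may slide along $E$.
Moreover $\langle\beta A,\beta N\rangle=\langle A,N\rangle$ for every braid $\beta$.
\end{lem}

\begin{proof}
In a generic isotopy, crossings appear and disappear in pairs of neighbouring points on
one red and one green arc. No $z$ contains both points of such a pair. Replacing one by
the other reverses $\epsilon(z)$ and preserves the homotopy class of $l_z$, so these
terms cancel. A braid fixes $E$ and preserves the orientation. It permutes the classes of
the loops around the punctures and fixes that of an exchange, so it preserves $\varphi$.
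\end{proof}

For $K\subseteq\{1,\dots,n\}$ let $F_K$ be the red system of the $F_k$ with $k\in K$. Let
$N_K$ be the green system of the corresponding $N_k$, with the path that climbs the $F_k$.
Define a matrix, indexed by subsets, by
\[
M(\beta)_{I,K}=\langle\beta F_K,N_I\rangle\ \text{ if } |I|=|K|,\qquad
M(\beta)_{I,K}=0\ \text{ otherwise.}
\]
By Lemma \ref{isotopy} it depends only on the braid. Clearly $M(\II_n)=\Id$.
Lemma \ref{right} says that
\begin{equation}\label{state}
\langle\beta\cs,\ct\rangle=\sum_K d^{\,n-|K|}M(\beta)_{K,K},\qquad
\langle\beta\cs',\ct'\rangle=\sum_{K\not\ni1}d^{\,n-1-|K|}M(\beta)_{K,K}.
\end{equation}

\section{Invariance under the Markov moves}\label{S:markov}

\subsection{Four points cancel}

\begin{lem}[Adding a crossing]\label{four}
Let $N$ be a green system transverse to $F_1,\dots,F_n$, and write
$[K]=\langle F_K,N\rangle$. Let $K^*$ be the image of $K$ under the transposition of $i$
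and $i+1$. Then, in $\LL$,
\[
\langle\sigma_iF_K,N\rangle=
\begin{cases}
[K^*]&\text{if } i+1\notin K,\\
x^{-1}[K^*]+(1-x^{-1})[K]&\text{if } i+1\in K,\ i\notin K,\\
(xd)^{-1}[K]&\text{if } i+1\in K,\ i\in K.
\end{cases}
\]
\end{lem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[very thick] (-1,0) -- (5.2,0) node[right] {$E$};
\draw[red,thick,->] (3,2.3) -- (3,0.03);
\draw[red,thick,->,rounded corners=2pt] (0,2.3) -- (0,0.18) -- (2.2,0.18) -- (2.2,2.3)
  arc (180:0:0.8) -- (3.8,0.03);
\fill (0,2.3) circle (1.6pt) node[above] {$p_i$};
\fill (3,2.3) circle (1.6pt) node[above] {$p_{i+1}$};
\foreach \h/\s in {1.55/u,0.75/v}{
 \draw[dgreen,thick] (1.5,\h) -- (4.7,\h);
 \foreach \a in {2.2,3,3.8} {\fill (\a,\h) circle (1.2pt);}
 \node[above right,inner sep=1.5pt] at (2.2,\h) {\small $\s^-$};
 \node[above right,inner sep=1.5pt] at (3,\h) {\small $\s$};
 \node[above right,inner sep=1.5pt] at (3.8,\h) {\small $\s^+$};}
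\node[red,left] at (0,1.2) {$G$};
\node[red,left] at (2.2,2.3) {$G^-$};
\node[red,right] at (3.8,2.3) {$G^+$};
\node[red,below] at (3,0) {$F_{i+1}$};
\end{tikzpicture}
\caption{The images $F_{i+1}$ and $G$ of $F_i$ and $F_{i+1}$ under $\sigma_i$.}
\label{cancel}
\end{figure}

\begin{proof}
The half twist fixes $F_k$ for $k\ne i,i+1$. Up to an isotopy away from these arcs, it
takes the pair $(F_i,F_{i+1})$ to the pair $(F_{i+1},G)$ of Figure \ref{cancel}. This
settles the first case, so assume $i+1\in K$.

The arc $G$ descends from $p_i$ along $F_i$ almost to $E$, and moves to the right. It
then climbs a segment $G^-$ just left of $F_{i+1}$, turns over $p_{i+1}$, and descends to
$E$ along a segment $G^+$ just right of $F_{i+1}$. We draw it so tightly that $G\cap N$
consists of $F_i\cap N$ and of two neighbours $u^\pm\in G^\pm$ of each point
$u\in F_{i+1}\cap N$. The sign at $u^+$ is the sign at $u$, and the sign at $u^-$ is the
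opposite one.

The red arcs are disjoint, so up to homotopy we may perform the return to $E$ in two
stages. First, all particles slide straight down. Second, if the particle on $G$ was on
$F_i$ or on $G^-$, it makes a \emph{detour} from the foot of $G^-$, over $p_{i+1}$, to the
foot of $G^+$. The detour goes clockwise around $p_{i+1}$. If $i\in K$, it is also a
clockwise exchange with the particle at the foot of $F_{i+1}$. Its weight is therefore
\[
c=x^{-1}\ \text{ if } i\notin K,\qquad c=(xd)^{-1}\ \text{ if } i\in K .
\]
Hence the points whose component on $G$ lies on $F_i$ contribute $c\,[K^*]$ in total.

If $i\notin K$, the points with a component on $G^+$ contribute $[K]$, and those with a
component on $G^-$ contribute $-c\,[K]$. This gives the second case.

If $i\in K$, then $K^*=K$, and we must show that the remaining points contribute $0$.
Each has one component on $F_{i+1}$ and one on $G^\pm$, and these lie on different green
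arcs. So they come from two distinct points $u,v$ of $F_{i+1}\cap N$, say with $u$ above
$v$. Fixing $u$, $v$ and all other components leaves exactly four intersection points.
Let $W$ be the weight of the first of them:
\[
\begin{array}{l|c|c|c|c}
\text{components}&(u^+,v)&(u,v^+)&(u^-,v)&(u,v^-)\\ \hline
\text{the upper particle lands on the}&\text{right}&\text{left}&\text{left}&\text{right}\\
\text{detour and change of sign}&\text{no}&\text{no}&\text{yes}&\text{yes}\\ \hline
\text{weight}&W&dW&-c\,dW&-c\,W
\end{array}
\]
Indeed, the four paths along the green arcs differ only by small final moves. During the
slide, the vector from the lower particle to the upper one turns from the vertical to the
right or to the left. Landing on the left thus differs from landing on the right by one
anticlockwise exchange, of weight $d$. The four weights add up to
\[
(1+d)(1-c)\,W=(xd)^{-1}\kappa\,W,
\]
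which is zero in $\LL$.
\end{proof}

\subsection{The trace formula}
Let $V$ be the free $\LL$-module with basis $e_0,e_1$. We identify a subset $K$ with the
basis vector of $V^{\otimes n}$ that has $e_1$ exactly in the positions $k\in K$. In the
basis $e_{00},e_{10},e_{01},e_{11}$ of $V\otimes V$, put
\[
R=\begin{pmatrix}1&0&0&0\\0&0&x^{-1}&0\\0&1&1-x^{-1}&0\\0&0&0&(xd)^{-1}\end{pmatrix},
\qquad
R^{-1}=\begin{pmatrix}1&0&0&0\\0&1-x&1&0\\0&x&0&0\\0&0&0&xd\end{pmatrix}.
\]
Let $R_i$ act as $R$ on the factors $i,i+1$. Since
$\langle\beta\sigma_iF_K,N_I\rangle=\langle\sigma_iF_K,\beta^{-1}N_I\rangle$,
Lemma \ref{four} with $N=\beta^{-1}N_I$ gives
\[
\bar M(\beta\sigma_i)=\bar M(\beta)R_i\qquad\text{for all }\beta\in B_n .
\]
Replacing $\beta$ by $\beta\sigma_i^{-1}$ gives the same rule for inverses. As
$M(\II_n)=\Id$, the map $\bar M$ is a representation of $B_n$ with
$\sigma_i\mapsto R_i$. There is no braid relation to check, because $M(\beta)$ was
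defined in terms of the braid itself.

Now set
\[
a=dx^{\frac12},\qquad \rho(\beta)=a^{w}\bar M(\beta),\qquad
\mu=x^{\frac12}\diag(d,1),\qquad \pi=\diag(1,0).
\]
Then $\rho$ is again a representation, and \eqref{Omega} and \eqref{state} become
\begin{equation}\label{trace}
\bar\Omega(\beta)=\tr\bigl(\mu^{\otimes n}\rho(\beta)\bigr),\qquad
\bar\Omega'(\beta)=\tr\bigl((\pi\otimes\mu^{\otimes(n-1)})\rho(\beta)\bigr).
\end{equation}

\subsection{Markov II}

\begin{prop}\label{stab}
Both $\tau=\bar\Omega$ and $\tau=\bar\Omega'$ satisfy
\begin{equation}\label{M2}
\tau(\alpha\sigma_n^{\pm1}\gamma)=\tau(\alpha\gamma)\qquad(\alpha,\gamma\in B_n),
\end{equation}
where the braid on the left has $n+1$ strands and the braid on the right has $n$.
\end{prop}

\begin{proof}
Let $\tr_2$ be the partial trace over the second factor of $V\otimes V$. From the
matrices above,
\begin{align*}
\tr_2\bigl((\Id\otimes\mu)\,aR\bigr)
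 &=xd\,\diag\bigl(d+1-x^{-1},\ (xd)^{-1}\bigr)=\diag(1+\kappa,\,1)=\Id,\\
\tr_2\bigl((\Id\otimes\mu)\,a^{-1}R^{-1}\bigr)
 &=d^{-1}\diag\bigl(d,\ d(1-x)+xd\bigr)=\Id .
\end{align*}
On $V^{\otimes(n+1)}$ the braids $\alpha,\gamma$ act trivially on the last factor. Taking
the trace over that factor first in \eqref{trace} therefore deletes $\sigma_n^{\pm1}$.
\end{proof}

\subsection{Markov I}
The operator $\mu^{\otimes n}$ is a scalar on the span of the subsets of any given size,
and $\rho(\gamma)$ preserves these spans. So the two commute, and \eqref{trace} gives
$\bar\Omega(\gamma\beta\gamma^{-1})=\bar\Omega(\beta)$. By Proposition \ref{stab} and
Markov's theorem, $\bar\Omega$ is a link invariant, and so is its image in any quotient
of $\LL$. Together with \eqref{necessary}, this proves Theorem \ref{T1}. \qed

\section{Identification of the specialisations via the skein relation}\label{S:skein}

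Over $\Lambda$, the matrices above satisfy
\[
x^{\frac12}R-x^{-\frac12}R^{-1}=\diag(\nu,\ \nu,\ \nu,\ \nu-a^{-1}\kappa).
\]
Hence $d^{-1}\rho(\sigma_i)-d\,\rho(\sigma_i^{-1})=\nu\Id$ over $\LL$. By \eqref{trace},
both $\tau=\bar\Omega$ and $\tau=\bar\Omega'$ satisfy
\begin{equation}\label{skein}
d^{-1}\tau(\alpha\sigma_i\gamma)-d\,\tau(\alpha\sigma_i^{-1}\gamma)=\nu\,\tau(\alpha\gamma)
\qquad(\alpha,\gamma\in B_n,\ i<n).
\end{equation}
The next lemma does not assume conjugation invariance, so it applies to the open model.

\begin{lem}[Uniqueness]\label{unique}
Let $\tau$ be a function on $\bigsqcup_{n\ge1}B_n$, with values in an $\LL$-module on
which multiplication by $\nu$ is injective. If $\tau$ satisfies \eqref{M2} and
\eqref{skein}, and $\tau(\II_1)=0$, then $\tau=0$.
\end{lem}

\begin{proof}
By \eqref{skein}, $\tau$ extends linearly to the quotient $H_n$ of the group algebra
$\LL[B_n]$ by the relations $d^{-1}\sigma_i-d\sigma_i^{-1}=\nu$. In $H_n$, both
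$\sigma_i^{-1}$ and $\sigma_i^2$ are linear combinations of $1$ and $\sigma_i$.

We show by induction that $H_{n+1}$ is spanned by the braids $\alpha$ and
$\alpha\sigma_n\gamma$ with $\alpha,\gamma\in B_n$. This is clear for $n=1$. In general
it is enough to treat words without $\sigma_n^{-1}$. If $\sigma_n$ occurs more than once,
choose a subword $\sigma_nh\sigma_n$ with $h\in B_n$. By induction we may take $h=h_1$ or
$h=h_1\sigma_{n-1}h_2$, with $h_1,h_2\in B_{n-1}$. The subword is then $h_1\sigma_n^2$ or
$h_1\sigma_{n-1}\sigma_n\sigma_{n-1}h_2$. In both cases we can lower the number of
letters $\sigma_n$, and the claim follows.

Suppose now that $\tau$ vanishes on $B_n$, and let $\alpha,\gamma\in B_n$. By \eqref{M2},
$\tau(\alpha\sigma_n^{\pm1}\gamma)=0$. By \eqref{skein} with $i=n$ and the assumption on
$\nu$, it also vanishes on $\alpha$ viewed in $B_{n+1}$. Thus $\tau$ vanishes on
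$H_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The functions $\beta\mapsto\tilde J(\hat\beta)$ and $\beta\mapsto\Delta(\hat\beta)$
satisfy \eqref{M2}, since the two closures there are isotopic. By \eqref{classical} they
satisfy \eqref{skein} with $d=x^{-1}$ and $d=-1$ respectively. We apply
Lemma \ref{unique} to the three differences
\[
\psi_J\bar\Omega'-\tilde J,\qquad \psi_\Delta\bar\Omega'-\Delta,\qquad
\bar\Omega-x^{\frac12}(d+1)\bar\Omega'.
\]
They take values in free $\Z[x^{\pm\frac12}]$-modules, and they vanish on $\II_1$ by
Section \ref{S:unknot}. So all three are zero. This gives the statements for
$\bar\Omega'$, together with
\begin{equation}\label{closedopen}
\bar\Omega=x^{\frac12}(d+1)\,\bar\Omega'.
\end{equation}
Applying $\psi_J$ and $\psi_\Delta$ to \eqref{closedopen} gives the statements for
$\bar\Omega$.
\end{proof}

\section{The interpolation formulas}\label{S:interp}

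\begin{proof}[Proof of Theorem \ref{T3}]
Write $\bar\Omega'(\beta)=f+(d+1)g$ with $f,g\in\Z[x^{\pm\frac12}]$. By Theorem \ref{T2},
\[
f=\Delta(L),\qquad f+(x^{-1}+1)\,g=\tilde J(L).
\]
This is the formula for $\bar\Omega'$, and it shows that the fraction in that formula is
a Laurent polynomial. In $\LL$ we have $(d+1)d=(d+1)x^{-1}$. Therefore
$(d+1)\bar\Omega'(\beta)=(d+1)\tilde J(L)$, and \eqref{closedopen} gives the formula for
$\bar\Omega$.
\end{proof}

\section{Example of computation}

The trefoil is the closure of $\sigma_1^3\in B_2$. The diagonal entries of $R^3$ at
$e_{00}$ and $e_{01}$ are $1$ and $1-x^{-1}+x^{-2}-x^{-3}$. By \eqref{trace},
\[
\bar\Omega'(\sigma_1^3)=x^2d^3\bigl(d+1-x^{-1}+x^{-2}-x^{-3}\bigr),
\]
in agreement with the five intersection points found in \cite[Section 9]{A1}. Setting
$d=x^{-1}$ gives the Jones polynomial $x^{-1}+x^{-3}-x^{-4}$. Setting $d=-1$ gives the
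Alexander polynomial $x-1+x^{-1}$.

\end{document}
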